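\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\db{{\bar{\partial}}}

\begin{document}

\title{On the rigidity of astheno-K\"ahler nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact astheno-K\"ahler manifolds that have the homotopy type of a nilmanifold. In every dimension, and with no invariance assumption on the metric or on the complex structure, such a manifold is biholomorphic to a nilmanifold with an invariant complex structure of special type. In particular, an astheno-K\"ahler nilmanifold of complex dimension $n$ is at most $2$-step and has first Betti number $\geq 2n-2$. Latorre and Ugarte proved this for invariant complex structures when $n=4$, and asked whether the bound on the step holds in general. We also show that a complex nilmanifold with an astheno-K\"ahler metric has an invariant one, and we give a necessary and sufficient condition for existence. As an application, we construct astheno-K\"ahler nilmanifolds with balanced metrics whose Fr\"olicher spectral sequence degenerates arbitrarily late.
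\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

\noindent
The existence of a special Hermitian metric can restrict both the topology and the complex structure of a compact manifold. In this paper we describe these restrictions completely for astheno-K\"ahler metrics on nilmanifolds.

A Hermitian metric $F$ in complex dimension $n$ is \emph{astheno-K\"ahler} (AK) if $\partial\db F^{n-2}=0$. Jost and Yau \cite{JY} introduced this condition in order to extend Siu's rigidity theorem. The metric is \emph{SKT} if $\partial\db F=0$, \emph{balanced} if $dF^{n-1}=0$, and \emph{strongly Gauduchon} (sG) if $\partial F^{n-1}$ is $\db$-exact. A \emph{nilmanifold} $M=\Gamma\backslash G$ is the quotient of a simply connected nilpotent Lie group by a lattice. We call $(M,J)$ a \emph{complex nilmanifold} when $J$ is \emph{invariant}, that is, induced by a complex structure on the Lie algebra $\frg$ of $G$. Following \cite{ST1}, an invariant $J$ is \emph{of special type} if some invariant $(1,0)$-coframe satisfies
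\begin{equation}\label{special}
d\omega^1=\cdots=d\omega^{n-1}=0,\qquad d\omega^n=A+B,
\end{equation}
where $A=\sum_{j<k<n}A_{jk}\,\omega^j\wedge\omega^k$ and $B=\sum_{j,k<n}B_{jk}\,\omega^j\wedge\bar\omega^k$. Complex tori are included.

Let us recall the earlier results. A K\"ahler nilmanifold is a torus \cite{BG,Has}, and a compact K\"ahler manifold homotopy equivalent to a torus is a complex torus (see \cite{Cat,COP}). Complex nilmanifolds with SKT metrics are at most $2$-step, by Arroyo and Nicolini \cite{AN}. For $n=3$, where AK and SKT mean the same, Fino, Parton and Salamon \cite{FPS} showed that the complex structure is of special type. AK metrics on nilmanifolds of special type of higher dimension were constructed in \cite{FT,LU17,CR}. Chiose and R\u{a}sdeaconu \cite{CR} proved that $h^{0,1}_{BC}\leq h^{0,1}_{A}\leq h^{0,1}_{BC}+1$ on every compact AK manifold.

The closest result to ours is due to Latorre and Ugarte \cite[Theorem 3.8]{LU}: if a complex nilmanifold of complex dimension $4$ has an AK metric, then $J$ is of special type, so $M$ is at most $2$-step and $b_1(M)\geq 6$. Their proof uses classifications of complex structures in real dimensions $6$ and $8$. They ask whether every AK nilmanifold is at most $2$-step \cite[Remark-Question 3.9]{LU}. To our knowledge this question has remained open.

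We remove from their theorem both the restriction on the dimension and the invariance of the complex structure. No classification is used. In Section~\ref{sec:forms} we study $1$-forms on an arbitrary compact AK manifold. The starting point is the argument of \cite{CR}, to which we add the equality case of a Hodge index inequality (Lemma~\ref{key}).

In Section~\ref{sec:structure} we apply these results to maps from an AK manifold to a nilmanifold, and Theorem~\ref{maps} deforms such maps to holomorphic ones. This gives our main result, Theorem~\ref{main}: \emph{a compact AK manifold homotopy equivalent to a nilmanifold is biholomorphic to a complex nilmanifold of special type}. Corollary~\ref{invariantJ} answers the question of Latorre and Ugarte in the affirmative.

In Section~\ref{sec:invariant} we decide which complex structures of special type carry AK metrics, and so complete the classification. Although symmetrization is not known to preserve the AK condition, Theorem~\ref{existence} shows that an invariant AK metric exists whenever any AK metric does. Two further questions from \cite{LU}, on the AK obstruction and on geometric Bott-Chern formality, are settled there.

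Section~\ref{sec:FSS} concerns the Fr\"olicher spectral sequence. Bigalke and Rollenske \cite{BR} found nilmanifolds of complex dimension $4r-2$ with $d_r\neq0$, but these are not AK (see \cite[Proposition 6.3]{LU}). AK nilmanifolds with balanced metrics and with $d_2\ne0$ or $d_3\neq 0$ are given in \cite[Section 6]{LU}. In Theorem~\ref{FSS} we obtain $d_{2k}\neq0$ in complex dimension $3k+1$, for every $k\geq3$.

\section{Restrictions on the $1$-forms of an astheno-K\"ahler manifold}\label{sec:forms}

\noindent
We first fix the notation. All manifolds are connected. In this section $X$ is a compact complex manifold of dimension $n\geq2$ with an AK metric $F$, and $d^c=i(\db-\partial)$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_X\partial\db\chi\wedge F^{n-2}=0\qquad\text{for every $(1,1)$-form $\chi$.}
\end{equation}
For complex $2$-forms put $Q(\eta_1,\eta_2)=\int_X\eta_1\wedge\eta_2\wedge F^{n-2}$. The pointwise Hodge-Riemann relations give $Q(\mu,\bar\mu)>0$ for a non-zero $(2,0)$-form $\mu$, and $Q(\eta,\bar\eta)<0$ for a non-zero $(1,1)$-form $\eta$ with $\eta\wedge F^{n-1}=0$.

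By Gauduchon \cite{Gau}, there is a positive function $\lambda$ with $\partial\db(\lambda F^{n-1})=0$. For a complex $(1,1)$-form $\eta$ we set
$$\deg\eta=\int_X\eta\wedge\lambda F^{n-1}.$$
Non-zero semipositive forms have positive degree. The elliptic operator $h\mapsto\partial\db h\wedge F^{n-1}$ has index zero, and its kernel consists of the constants. Hence the equation $(\eta-\partial\db h)\wedge F^{n-1}=0$ has a solution $h\in C^\infty(X,\C)$ if and only if $\deg\eta=0$.

The next lemma is the Hodge index argument familiar from compact complex surfaces (see for instance \cite{Bu}).

\begin{lemma}\label{index}
If $\eta$ is a closed $(1,1)$-form with $\deg\eta=0$, then $Q(\eta,\bar\eta)\leq0$. Equality implies that $\eta=\partial\db h$ for some function $h$.
\end{lemma}

\begin{proof}
Choose $h$ so that $\eta_0=\eta-\partial\db h$ satisfies $\eta_0\wedge F^{n-1}=0$. By \eqref{stokes}, $\partial\db$-exact $(1,1)$-forms are $Q$-orthogonal to closed $(1,1)$-forms. Thus $Q(\eta,\bar\eta)=Q(\eta_0,\bar\eta_0)$, which is negative unless $\eta_0=0$.
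\end{proof}

We will work with the spaces
$$
W=\{\phi\in\Omega^{1,0}(X)\mid d\phi=0\},\qquad
\cA=\{\theta\in\Omega^{1,0}(X)\mid\partial\db\theta=0\},\qquad
U=\{\phi+\bar\phi\mid\phi\in W\}.
$$
For $\theta\in\cA$ the form $\db\theta$ is closed, and $\partial\db(\theta\wedge\bar\theta)=\db\theta\wedge\partial\bar\theta-\partial\theta\wedge\db\bar\theta$. So \eqref{stokes} gives
\begin{equation}\label{identity}
Q(\db\theta,\overline{\db\theta})=Q(\partial\theta,\overline{\partial\theta})\geq0 .
\end{equation}
Part (i) below is due to Chiose and R\u{a}sdeaconu \cite[proof of Theorem A]{CR}. Part (ii) is what will bound the nilpotency step.

\begin{lemma}\label{key}
Let $\theta\in\cA$.
\begin{itemize}
\item[(i)] If $\deg\db\theta=0$, then $\theta\in W+\partial C^\infty(X,\C)$.
\item[(ii)] Suppose that $\db\theta\wedge\phi=\partial\db\eta$ for some non-zero $\phi\in W$ and some $(1,0)$-form $\eta$. Then there are $c\in\C$ and $h\in C^\infty(X,\C)$ such that
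$$\partial\theta=0,\qquad\db\theta=c\,i\phi\wedge\bar\phi+\partial\db h.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{index}, both sides of \eqref{identity} vanish. Hence $\partial\theta=0$ and $\db\theta=\partial\db h$, so $\theta+\partial h$ is closed.

(ii) The real closed form $\kappa=i\phi\wedge\bar\phi$ has $\deg\kappa>0$ and $Q(\kappa,\kappa)=0$. Moreover, $\db\theta\wedge\kappa=i\partial\db(\eta\wedge\bar\phi)$, so $Q(\db\theta,\kappa)=0$ by \eqref{stokes}. Choose $c$ so that $\nu=\db\theta-c\kappa$ has degree zero. Then \eqref{identity} gives $Q(\nu,\bar\nu)=Q(\partial\theta,\overline{\partial\theta})\geq0$. By Lemma~\ref{index}, $\nu=\partial\db h$ and $\partial\theta=0$.
\end{proof}

For a real $1$-form $\gamma$ we write $\gamma'$ for its $(1,0)$-part, so that $\partial\gamma'=(d\gamma)^{2,0}$. We define
$$\delta(\gamma)=\deg\db\gamma'\in\C .$$
The map $\delta$ is $\R$-linear. It vanishes on $U$ and on the forms $df+d^cg$ with $f,g$ real functions, because $(df+d^cg)'=\partial(f-ig)$.

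\begin{lemma}\label{real}
With this notation:
\begin{itemize}
\item[(i)] If $\gamma'\in\cA$ and $\delta(\gamma)=0$, then $\gamma=u+df+d^cg$ with $u\in U$ and $f,g$ real.
\item[(ii)] The space $U$ injects into $H^1(X,\R)$ with codimension at most one.
\item[(iii)] If $b_1(X)$ is odd, then $\partial\theta=0$ for every $\theta\in\cA$.
\item[(iv)] If $b_1(X)$ is even, then $\deg\db\theta=0$ for every $\theta$ as in Lemma~\ref{key}\,(ii).
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) restates Lemma~\ref{key}\,(i).

If $df\in U$, then $f$ is pluriharmonic, hence constant. So $U$ injects into $H^1(X,\R)$. Let $\alpha$ be a closed real $1$-form. Then $\partial\alpha'=0$ and $\db\alpha'$ is purely imaginary, so $\alpha'\in\cA$ and $\delta(\alpha)\in i\R$. If $\delta(\alpha)=0$, then $\alpha=u+df+d^cg$ with $dd^cg=0$, and $g$ is constant. Therefore $U$ is the kernel of $\delta\colon H^1(X,\R)\to i\R$, which proves (ii). Since $\dim U$ is even, $b_1(X)$ is odd exactly when some closed real $\alpha$ has $\delta(\alpha)\neq0$.

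For (iii), take such an $\alpha$. Lemma~\ref{key}\,(i) gives $\cA=\C\alpha'+W+\partial C^\infty(X,\C)$, and $\partial$ vanishes on each summand.

For (iv), note that $d(\theta+\partial h)=c\,i\phi\wedge\bar\phi$. If $c\neq0$, the imaginary part $\alpha$ of $c^{-1}(\theta+\partial h)$ is closed and has $\delta(\alpha)=\frac1{2i}\deg(i\phi\wedge\bar\phi)\neq0$. Then $b_1(X)$ would be odd. Hence $c=0$.
\end{proof}

\section{The structure of AK nilmanifolds in arbitrary dimension}\label{sec:structure}

\noindent
Let $X$ be as in Section~\ref{sec:forms}, with complex structure $J$. Let $M=\Gamma\backslash G$ be a nilmanifold of real dimension $2m$. For the moment $M$ carries no complex structure.

We need some standard facts (see \cite{Rag}). The lattice defines a rational structure on $\frg$, and each rational ideal $\mathfrak s$ gives a projection of $M$ onto a nilmanifold with Lie algebra $\frg/\mathfrak s$. The complex $\Lambda^*\frg^*$ of invariant forms computes $H^*(M,\R)$ \cite{No}. Every invariant $(2m-1)$-form is closed, since $\frg$ is unimodular. Finally, the subspaces
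$$V_0=0,\qquad V_k=\{e\in\frg^*\mid de\in\Lambda^2V_{k-1}\}$$
are rational, and they increase strictly until they reach $\frg^*$. Note that $V_1\cong H^1(M,\R)$.

\begin{definition}
A smooth map $\psi\colon X\to M$ is \emph{admissible} if $\psi^*$ is an isomorphism on $H^1(M,\R)$ and is non-zero on $H^{2m}(M,\R)$.
\end{definition}

This property depends only on the homotopy class of $\psi$, and homotopy equivalences have it. If $\psi$ is admissible, then $\psi^*$ is injective on $H^*(M,\R)$, by Poincar\'e duality. Also $\psi$ is a submersion at some point, so $\psi^*$ is injective on $\Lambda^*\frg^*$. We will therefore regard invariant forms on $M$ as forms on $X$. This identification depends on $\psi$, and the first lemma tells us how it can be changed.

\begin{lemma}\label{gauge}
Let $S\subset T\subset\frg^*$ be subspaces with $dT\subset\Lambda^2S$, and let $L\colon T\to C^\infty(X,\R)$ be a linear map vanishing on $S$. Then $\psi$ is homotopic to a map $\tilde\psi$ such that $\tilde\psi^*e=\psi^*e+dL(e)$ for all $e\in T$.
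\end{lemma}

\begin{proof}
The annihilators $\mathfrak s$ and $\mathfrak t$ of $S$ and $T$ satisfy $[\mathfrak s,\frg]\subset\mathfrak t$. Choose a smooth map $h\colon X\to\mathfrak s$ with $e(h)=L(e)$ for $e\in T$, and put $\tilde\psi(x)=\psi(x)\exp h(x)$. Replacing $h$ by $th$ gives a homotopy to $\psi$. If $\Theta$ is the left Maurer-Cartan form, then
$$\tilde\psi^*\Theta=\operatorname{Ad}(\exp(-h))\,\psi^*\Theta+(\exp h)^*\Theta\equiv\psi^*\Theta+dh\pmod{[\mathfrak s,\frg]}.$$
It remains to apply $e\in T$ to this congruence.
\end{proof}

The second lemma takes the place of the formality argument used for K\"ahler nilmanifolds in \cite{Has}.

\begin{lemma}\label{fibre}
Let $\psi$ be admissible. Let $S\subset\frg^*$ be a rational subspace with $dS\subset\Lambda^2S$ that is $J$-stable as a space of forms on $X$. Suppose that $e\in\frg^*$ satisfies $de\in\Lambda^2S$ and that $e=df+d^cg$ on $X$, with $f,g$ real. Then $e\in S$.
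\end{lemma}

\begin{proof}
The annihilator of $S$ is a rational ideal. Let $\pi$ be the composition of $\psi$ with the projection to the corresponding nilmanifold, and let $\Phi$ generate the top exterior power of $S$. The map $\pi$ is a submersion exactly where $\Phi\neq0$.

Let $Y$ be a fibre of $\pi$ over a regular value. Its tangent spaces are the common kernels of the forms in $S$, so $Y$ is a compact complex submanifold. The form $dd^cg=de$ restricts to zero on $Y$. By the maximum principle, $g$ is locally constant on $Y$, and therefore $d^cg\wedge\Phi=0$ at the points of $Y$. By Sard's theorem these fibres are dense in $\{\Phi\neq0\}$. Hence $d^cg\wedge\Phi=0$ on all of $X$.

If $e\notin S$, there is $\mu\in\Lambda^*\frg^*$ such that $e\wedge\Phi\wedge\mu$ is a volume form on $M$. The invariant form $\Phi\wedge\mu$ has degree $2m-1$, so it is closed. On $X$ we get $e\wedge\Phi\wedge\mu=d(f\,\Phi\wedge\mu)$, which contradicts admissibility.
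\end{proof}

We can now prove a rigidity result for maps.

\begin{theorem}\label{maps}
Let $X$ be a compact AK manifold, $M$ a nilmanifold of even dimension, and $\psi\colon X\to M$ an admissible map. Then $M$ has an invariant complex structure $J_0$ of special type such that $\psi$ is homotopic to a holomorphic map $X\to(M,J_0)$.
\end{theorem}

\begin{proof}
Each $u\in U$ is cohomologous to a unique element of $V_1$. By Lemma~\ref{gauge} with $S=0$ and $T=V_1$, we may assume that $U\subset V_1$. All later changes of $\psi$ will fix the forms in $U$. By Lemma~\ref{real}\,(ii),
$$V_1=U\ \text{ if $b_1(X)$ is even},\qquad V_1=U\oplus\R\alpha\ \text{ if $b_1(X)$ is odd}.$$
If $\frg^*=U$, then $M$ is a torus, and $\psi$ is holomorphic for the complex structure whose invariant $(1,0)$-forms are $W$. From now on we suppose that $\frg^*\neq U$.

\smallskip
\noindent\emph{Step 1: $dV_2\subset\Lambda^2U$.}
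This is clear if $b_1(X)$ is even, so let it be odd. Suppose that some $\gamma\in V_2$ has $d\gamma=\alpha\wedge p+\sigma$, with $0\neq p\in U$ and $\sigma\in\Lambda^2U$. Then
\begin{equation}\label{step1}
\partial\gamma'=\alpha'\wedge p'+\sigma^{2,0},\qquad\db\partial\gamma'=\db\alpha'\wedge p'.
\end{equation}
Since $\alpha'\in\cA$, Lemma~\ref{key}\,(ii) gives $\db\alpha'=c\,ip'\wedge\overline{p'}+\partial\db h$. The left-hand side is purely imaginary, so we may take $h$ real. We use Lemma~\ref{gauge}, with $S=U$ and $T=V_1$, to replace $\alpha$ by $\alpha+dh$. Then $\db\alpha'$ becomes a multiple of $p'\wedge\overline{p'}$.

The equations \eqref{step1} also hold for the new map, and now they show that $\gamma'\in\cA$. By Lemma~\ref{real}\,(iii) we have $\partial\gamma'=0$, that is, $\alpha'\wedge p'=-\sigma^{2,0}$. However, at a point $x$ where $\psi$ is a submersion we have $p'_x\neq0$ and $\alpha'_x\notin W_x$, where $W_x$ is the space of values of $W$ at $x$. So $\alpha'_x\wedge p'_x\notin\Lambda^2W_x$, a contradiction.

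As a consequence, for every $\gamma\in V_2$ the form $\partial\gamma'\in\Lambda^2W$ is closed, and thus $\gamma'\in\cA$.

\smallskip
\noindent\emph{Step 2: the map $\delta\colon V_2/U\to\C$ is injective.}
We first find a rational $J$-stable subspace $S\subset U$ with $dV_2\subset\Lambda^2S$. If $b_1(X)$ is even, take $S=U=V_1$. If it is odd, $U$ need not be rational, and we take
$$S=\operatorname{span}\{\iota_v\,d\gamma\mid v\in\frg,\ \gamma\in V_2\}.$$
This subspace is rational because $V_2$ is, and it lies in $U$ by Step 1. By Lemma~\ref{real}\,(iii), each $d\gamma$ with $\gamma\in V_2$ is a real element of $\Lambda^2U$ of type $(1,1)$. Hence $S$ is $J$-stable.

Now let $\gamma\in V_2$ with $\delta(\gamma)=0$. By Lemma~\ref{real}\,(i), $\gamma-u=df+d^cg$ for some $u\in U$. Lemma~\ref{fibre} gives $\gamma-u\in S$, so $\gamma\in U$.

\smallskip
\noindent\emph{Step 3: $\delta\colon V_2/U\to\C$ is bijective, and $V_2$ can be made $J$-stable.}
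We have $V_2\neq U$, for otherwise $V_2=V_1$ and $\frg^*=U$. Suppose that $V_2=U\oplus\R\beta$. Its dimension is odd, so $V_2\neq\frg^*$ and $V_1\subsetneq V_2\subsetneq V_3$. In particular $V_1=U$, and $b_1(X)$ is even. Any $\gamma\in V_3\setminus V_2$ satisfies $d\gamma=\beta\wedge p+\sigma$, with $0\ne p\in U$ and $\sigma\in\Lambda^2U$. Then $\db\partial\gamma'=\db\beta'\wedge p'$, and Lemma~\ref{real}\,(iv) gives $\delta(\beta)=0$. This contradicts Step 2.

So there are $\beta_1,\beta_2\in V_2$ with $\delta(\beta_1)=1$ and $\delta(\beta_2)=i$, and they form a basis of $V_2/U$. By Lemma~\ref{key}\,(i),
$$\beta_2'-i\beta_1'=\phi+\partial(f_2-if_1),$$
with $\phi\in W$ and $f_1,f_2$ real. We use Lemma~\ref{gauge}, with $S=U$ and $T=V_2$, to replace $\beta_j$ by $\beta_j-df_j$. This does not change $\delta$ on $V_2$. After subtracting $\phi+\bar\phi$ from $\beta_2$, we have $\beta_2'=i\beta_1'$. Thus $V_2$ is $J$-stable, and with $\theta=\beta_1'\in\cA$ we obtain
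\begin{equation}\label{V2}
V_2\otimes\C=(W\oplus\C\theta)\oplus(\overline W\oplus\C\bar\theta),\qquad d\theta\in\Lambda^2U\otimes\C .
\end{equation}

\smallskip
\noindent\emph{Step 4: if $\sigma\in\Lambda^2U\otimes\C$ is $\partial\db$-exact on $X$, then $\sigma=0$.}
Taking real and imaginary parts, we may assume that $\sigma=dd^cg$ with $g$ real. Since $\psi^*$ is injective in cohomology, $\sigma=de$ for some $e\in\frg^*$, and necessarily $e\in V_2$. The form $e-d^cg$ is closed. After subtracting an element of $V_1$ from $e$, we get $e=df+d^cg$. Then $\delta(e)=0$, so $e\in U$ by Step 2, and $\sigma=0$.

\smallskip
\noindent\emph{Step 5: $V_2=\frg^*$.}
Let $\gamma\in V_3$. By \eqref{V2}, $\partial\gamma'=\theta\wedge\phi+\mu$ with $\phi\in W$ and $\mu\in\Lambda^2W$. Therefore $\db\partial\gamma'=\db\theta\wedge\phi$. If $\phi\neq0$, Lemma~\ref{key}\,(ii) shows that $d\theta-c\,i\phi\wedge\bar\phi$ is $\partial\db$-exact for some $c$. This form vanishes by Step 4, so $\db\theta\wedge\phi=0$. In either case, $\gamma'\in\cA$.

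By Step 3 we can subtract an element of $V_2$ from $\gamma$ so that $\delta(\gamma)=0$. By Lemma~\ref{real}\,(i), subtracting a further element of $U$ gives $\gamma=df+d^cg$. Lemma~\ref{fibre} with $S=V_2$ now shows that $\gamma\in V_2$. Hence $V_3=V_2$, which forces $V_2=\frg^*$.

\smallskip
Finally, let $J_0$ be the invariant almost complex structure on $M$ whose $(1,0)$-forms are $W\oplus\C\theta$. The $(0,2)$-part of $d\theta$ vanishes on $X$, hence in $\Lambda^2\frg^*\otimes\C$. By \eqref{V2}, $J_0$ is integrable and of special type. The map $\psi$ pulls back $(1,0)$-forms to $(1,0)$-forms, so it is holomorphic.
\end{proof}

Applied to a homotopy equivalence, this yields our main result.

\begin{theorem}\label{main}
Let $X$ be a compact AK manifold of complex dimension $n\geq2$ that is homotopy equivalent to a nilmanifold $M$. Then $X$ is biholomorphic to $(M,J_0)$, for an invariant complex structure $J_0$ of special type. In particular, $M$ is at most $2$-step and $b_1(M)\geq2n-2$.
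\end{theorem}

\begin{proof}
Clearly $\dim_\R M=2n$. Theorem~\ref{maps} provides a holomorphic homotopy equivalence $\psi\colon X\to(M,J_0)$. It has degree one, so it is a proper modification. Let $E$ be the zero set of its Jacobian, and suppose that $E\neq\emptyset$. Then $E$ is a hypersurface, $Z=\psi(E)$ is analytic of codimension at least two, and $\psi\colon X\setminus E\to M\setminus Z$ is biholomorphic \cite[Chapter 10]{GR}.

The map $\psi$ induces a morphism from the exact sequence
$$\cdots\to H^k_c(M\setminus Z)\to H^k(M)\to H^k(Z)\to\cdots$$
to the corresponding sequence of $(X,E)$. By the five lemma, $H^{2n-2}(E,\R)\cong H^{2n-2}(Z,\R)=0$. This is impossible for a non-empty compact hypersurface. So $E=\emptyset$ and $\psi$ is biholomorphic. The last assertion follows from \eqref{special}.
\end{proof}

If the given complex structure is invariant, no biholomorphism is needed. The case $n=4$ of the next result is \cite[Theorem 3.8]{LU}.

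\begin{corollary}\label{invariantJ}
If a complex nilmanifold $(M,J)$ of complex dimension $n\geq2$ has an AK metric, invariant or not, then $J$ is of special type.
\end{corollary}

\begin{proof}
By Theorem~\ref{maps}, the identity is homotopic to a holomorphic map $\psi\colon(M,J)\to(M,J_0)$. Let $\{\omega^j\}$ be a coframe for $J_0$ as in \eqref{special}. For $j<n$, the form $\psi^*\omega^j=\omega^j+dh_j$ has type $(1,0)$ for $J$. If $v$ is an invariant vector field of type $(0,1)$ for $J$, then $\omega^j(v)=-v(h_j)$. The left-hand side is constant, and the right-hand side has mean zero for the invariant volume. Thus $\omega^1,\dots,\omega^{n-1}$ are of type $(1,0)$ for $J$ as well.

By \eqref{special}, the differential of every invariant $1$-form lies in the algebra generated by these forms and their conjugates. Hence any completion of them to an invariant $(1,0)$-coframe for $J$ has equations of the form \eqref{special}.
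\end{proof}

\begin{remark}
The AK hypothesis in Theorem~\ref{main} cannot be dropped. Blanchard and Sommese constructed complex manifolds that are diffeomorphic to a torus but are not complex tori (see \cite{COP}). By Malcev's theorem \cite{Rag}, Theorem~\ref{main} applies to every compact aspherical AK manifold with nilpotent fundamental group. For $n=3$ it shows that the nilmanifolds of \cite{FPS} are the only SKT threefolds of this kind.
\end{remark}

\section{Invariant AK metrics on nilmanifolds}\label{sec:invariant}

\noindent
It remains to decide which complex structures of special type carry AK metrics. To the equations \eqref{special} we attach the real $(2,2)$-form
$$\Xi=A\wedge\bar A-B\wedge\bar B=-\partial\db(\omega^n\wedge\bar\omega^n).$$
A complex $2$-plane $P\subset(\frg,J)$ is oriented, so the restriction $\Xi|_P$ is positive, negative or zero. We say that $\Xi$ is \emph{indefinite} if both signs occur. The following theorem turns the sufficient conditions of \cite{FT,CR} and \cite[Corollary 3.12]{LU} into a characterization.

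\begin{theorem}\label{existence}
For a complex nilmanifold $X=(M,J)$ of complex dimension $n\geq3$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ has an AK metric;
\item[(ii)] $X$ has an invariant AK metric;
\item[(iii)] $J$ is of special type, and $\Xi$ is zero or indefinite.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{invariantJ}, we may assume that $J$ is of special type. For a Hermitian inner product $F$ on $(\frg,J)$, define $t(F)\in\R$ by $\Xi\wedge F^{n-2}=t(F)F^n$.

An invariant metric $F$ is AK if and only if $\chi\wedge\partial\db F^{n-2}=0$ for all invariant $(1,1)$-forms $\chi$. By Stokes' theorem, this is equivalent to $\partial\db\chi\wedge F^{n-2}=0$ for all such $\chi$. Since $\partial\db(\omega^j\wedge\bar\omega^k)=0$ unless $j=k=n$, the metric $F$ is AK exactly when $t(F)=0$.

Let now $F$ be an arbitrary AK metric, and regard its value $F_x$ at each point as an inner product on $\frg$. By \eqref{stokes}, $\int_Xt(F_x)F^n=0$. As $X$ is connected, $t(F_{x_0})=0$ for some $x_0$. The invariant metric defined by $F_{x_0}$ is then AK. So (i) and (ii) are equivalent.

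To compare (ii) and (iii), write $\Xi|_P=\Xi_F(P)\,\frac12F^2|_P$. If $P_{jk}$ are the coordinate planes of an $F$-unitary basis, then
\begin{equation}\label{trace}
n(n-1)\,t(F)=\sum_{j<k}\Xi_F(P_{jk}).
\end{equation}
Every complex $2$-plane is $P_{12}$ for some unitary basis. Suppose that $t(F)=0$ and that $\Xi$ is not indefinite. Then \eqref{trace} shows that $\Xi$ vanishes on every complex $2$-plane, so $\Xi=0$.

Conversely, if $\Xi=0$ then every invariant metric is AK. Suppose that $\Xi$ is indefinite, and let $P_{12}$ be a plane on which it does not vanish. Multiply $F$ by $\varepsilon>0$ on $P_{12}$, leaving it unchanged on the orthogonal complement. The sum in \eqref{trace} becomes $\varepsilon^{-2}\,\Xi_F(P_{12})+O(\varepsilon^{-1})$ as $\varepsilon\to0$. Hence $t$ takes both signs on the connected set of Hermitian inner products, and it has a zero.
\end{proof}

Together, Theorems~\ref{main} and~\ref{existence} describe all compact AK manifolds with the homotopy type of a nilmanifold.

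\begin{example}
Let $\frg$ be the product of the Heisenberg algebra of dimension $2k+1$ and an abelian algebra of odd dimension, and let $M$ be any associated nilmanifold. Then $M$ carries an AK complex structure if and only if $k\neq2$.

Indeed, for a complex structure of special type we have $A=0$ and $B=c\,\sigma$, where $c\ne0$ and $\sigma$ is a real $(1,1)$-form of Hermitian rank $k$. Every signature of $\sigma$ occurs. The form $\Xi=-|c|^2\sigma^2$ is zero for $k=1$, and it is indefinite for $k\geq3$ and signature $(k-1,1)$. For $k=2$ it is never zero or indefinite. By Theorem~\ref{main}, non-invariant complex structures give nothing new.
\end{example}

\begin{remark}
In \cite{LU}, the pair $(\frg,J)$ is said to satisfy the \emph{AK obstruction} if some real invariant $2$-form $\alpha$ has $(dd^c\alpha)^{2,2}=\sum c_k\,\psi^k\wedge\bar\psi^k\neq0$, with decomposable $(2,0)$-forms $\psi^k$ and real constants $c_k\ne 0$ of the same sign. It is asked in \cite[Remark 3.13]{LU} whether this holds whenever no AK metric exists.

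The answer is negative for every $n\geq5$. Take $A=\omega^1\wedge\omega^2+\omega^3\wedge\omega^4$ and $B=0$. Then $\Xi=A\wedge\bar A$ is neither zero nor indefinite, so there is no AK metric. On the other hand, every $(dd^c\alpha)^{2,2}$ is a multiple of $A\wedge\bar A$, which has rank one as a Hermitian form on bivectors. An expression as above would make each $\psi^k$ a multiple of $A$, and $A$ is not decomposable.
\end{remark}

\subsection{An application to geometric Bott-Chern formality}
A Hermitian metric is \emph{geometrically-Bott-Chern-formal} if products of Bott-Chern harmonic forms are again harmonic. For complex structures of special type, Sferruzza and Tomassini proved that an invariant metric has this property if and only if it is SKT (see \cite[Theorem 7.4]{ST1} and \cite[Proposition 4.2]{ST2}, as recalled in \cite[Section 3.1]{LU}). Moreover, a complex nilmanifold with an SKT metric has an invariant one \cite{Ug}. Corollary~\ref{invariantJ} therefore extends \cite[Propositions 3.14 and 3.15]{LU} to all dimensions, as was asked there.

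\begin{corollary}
A complex nilmanifold with an AK metric has an invariant geometrically-Bott-Chern-formal metric if and only if it has an SKT metric.
\end{corollary}

\section{On the Fr\"olicher spectral sequence of balanced AK nilmanifolds}\label{sec:FSS}

\noindent
The equations \eqref{special} involve only one non-closed $(1,0)$-form. We now show that this puts no bound on the page at which the Fr\"olicher spectral sequence degenerates, even when a balanced metric exists.

Let $\cF^p$ be the space of forms whose components all have holomorphic degree at least $p$, and put $Z_r^p=\{\xi\in\cF^p\mid d\xi\in\cF^{p+r}\}$. Then
$$E_r^{p,\bullet}=Z_r^p\big/\big(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}\big),$$
and $d_r$ is induced by $d$. In particular,
\begin{equation}\label{criterion}
\xi\in Z_r^0\ \text{ and }\ d\xi\notin d\cF^1+\cF^{r+1}\quad\Longrightarrow\quad d_r[\xi]\neq0 .
\end{equation}

For $k\geq3$, consider a $(1,0)$-coframe $\{\omega^1,\dots,\omega^{2k},\eta^1,\dots,\eta^k,\theta\}$ with $d\omega^j=d\eta^j=0$ and $d\theta=A+B$, where
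$$
A=\sum_{j=1}^k\omega^{2j-1}\wedge\omega^{2j},\qquad
B=i\sum_{j=1}^{k-1}\eta^j\wedge\bar\eta^j-i\,\eta^k\wedge\bar\eta^k .
$$
The real structure constants are rational, so these equations define a complex nilmanifold $X_k$ of complex dimension $n=3k+1$.

\begin{theorem}\label{FSS}
For every $k\geq3$, the nilmanifold $X_k$ has an AK metric, which is also sG, and it has a balanced metric. The differential $d_{2k}\colon E_{2k}^{0,2k}(X_k)\to E_{2k}^{2k,1}(X_k)$ is non-zero.
\end{theorem}

\begin{proof}
The form $\Xi=A\wedge\bar A-B^2$ is positive on the coordinate plane of $\omega^1,\omega^2$ and negative on that of $\eta^1,\eta^2$. By Theorem~\ref{existence}, there is an invariant AK metric $F$.

For each closed invariant $(0,1)$-form $\chi$ we have $\partial F^{n-1}\wedge\chi=d(F^{n-1}\wedge\chi)=0$. Hence $\partial F^{n-1}$ is a multiple of
$$\Omega\wedge\bar A^k\wedge\bar\eta^1\wedge\cdots\wedge\bar\eta^k=\pm\,\db\big(\Omega\wedge\bar\theta\wedge\bar A^{k-1}\wedge\bar\eta^1\wedge\cdots\wedge\bar\eta^k\big),$$
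where $\Omega$ is a non-zero invariant $(n,0)$-form, which is closed. So $F$ is sG.

The form $B$ has trace zero with respect to the metric
$$F_1=i\sum_{j=1}^{2k}\omega^j\wedge\bar\omega^j+i\sum_{j=1}^{k-1}\eta^j\wedge\bar\eta^j+\frac{i}{k-1}\,\eta^k\wedge\bar\eta^k+i\,\theta\wedge\bar\theta .$$
Thus $F_1^{n-1}\wedge d\chi=0$ for every invariant $1$-form $\chi$, which means that $F_1$ is balanced.

We turn to the spectral sequence. Define the closed forms
$$H=\sum_{j=0}^{k-1}A^j\wedge\bar A^{k-1-j},\qquad K=\sum_{j=0}^{k}(-A)^j\wedge B^{k-j}.$$
Since $A^{k+1}=B^{k+1}=0$, they satisfy
$$(\bar A-A)\wedge H=\bar A^k-A^k,\qquad(A+B)\wedge K=0.$$
Consider the following forms, of degrees $2k$ and $4k+1$:
$$\xi=(\bar\theta-\theta)\wedge H\wedge\bar\omega^1,\qquad\zeta=\theta\wedge\bar\theta\wedge H\wedge K\wedge\bar\omega^2 .$$
As $B$ is real, $d\bar\theta=\bar A+B$. Using $\bar A^k\wedge\bar\omega^j=0$, we find
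$$
d\xi=-A^k\wedge\bar\omega^1,\qquad
d\zeta=-\theta\wedge(\bar A-A)\wedge H\wedge K\wedge\bar\omega^2=\theta\wedge A^k\wedge B^k\wedge\bar\omega^2 .
$$
Therefore $\xi\in Z^0_{2k}$ and $d\zeta\in\cF^{n}$. Also $\zeta\in\cF^{k+1}$, because $K\in\cF^k$. Moreover,
$$d\xi\wedge\zeta=-A^k\wedge\bar\omega^1\wedge\theta\wedge\bar\theta\wedge\bar A^{k-1}\wedge B^k\wedge\bar\omega^2$$
is a non-zero invariant form of top degree, so its integral is non-zero.

Suppose that $d\xi=d\xi_1+w$, where $\xi_1\in\cF^1$ and $w\in\cF^{2k+1}$ are smooth forms, not necessarily invariant. Both $w\wedge\zeta$ and $\xi_1\wedge d\zeta$ lie in $\cF^{n+1}=0$. Stokes' theorem then gives $\int_{X_k}d\xi\wedge\zeta=0$, a contradiction. By \eqref{criterion}, $d_{2k}[\xi]\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} R.~M. Arroyo, M. Nicolini, SKT structures on nilmanifolds, \emph{Transform. Groups} (2022).

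\bibitem{BG} C. Benson, C.~S. Gordon, K\"ahler and symplectic structures on nilmanifolds, \emph{Topology} \textbf{27} (1988).

\bibitem{BR} L. Bigalke, S. Rollenske, Erratum to: The Fr\"olicher spectral sequence can be arbitrarily non-degenerate, \emph{Math. Ann.} \textbf{358} (2014).

\bibitem{Bu} N. Buchdahl, On compact K\"ahler surfaces, \emph{Ann. Inst. Fourier} \textbf{49} (1999).

\bibitem{Cat} F. Catanese, Deformation in the large of some complex manifolds, I, \emph{Ann. Mat. Pura Appl.} \textbf{183} (2004).

\bibitem{COP} F. Catanese, K. Oguiso, T. Peternell, On volume-preserving complex structures on real tori, \emph{Kyoto J. Math.} \textbf{50} (2010).

\bibitem{CR} I. Chiose, R. R\u{a}sdeaconu, Remarks on astheno-K\"ahler manifolds, Bott-Chern and Aeppli cohomology groups, arXiv:2210.14126.

\bibitem{FPS} A. Fino, M. Parton, S. Salamon, Families of strong KT structures in six dimensions, \emph{Comment. Math. Helv.} \textbf{79} (2004).

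\bibitem{FT} A. Fino, A. Tomassini, On astheno-K\"ahler metrics, \emph{J. London Math. Soc.} \textbf{83} (2011).

\bibitem{Gau} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C. R. Acad. Sci. Paris} \textbf{285} (1977).

\bibitem{GR} H. Grauert, R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem{Has} K. Hasegawa, Minimal models of nilmanifolds, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989).

\bibitem{JY} J. Jost, S.-T. Yau, A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry, \emph{Acta Math.} \textbf{170} (1993).

\bibitem{LU17} A. Latorre, L. Ugarte, On non-K\"ahler compact complex manifolds with balanced and astheno-K\"ahler metrics, arXiv:1608.06744.

\bibitem{LU} A. Latorre, L. Ugarte, On astheno-K\"ahler nilmanifolds with balanced metrics, arXiv:2606.28545.

\bibitem{No} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, \emph{Ann. of Math.} \textbf{59} (1954).

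\bibitem{Rag} M.~S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{ST1} T. Sferruzza, A. Tomassini, On cohomological and formal properties of strong K\"ahler with torsion and astheno-K\"ahler metrics, \emph{Math. Z.} \textbf{304} (2023).

\bibitem{ST2} T. Sferruzza, A. Tomassini, Bott-Chern formality and Massey products on strong K\"ahler with torsion and K\"ahler solvmanifolds, \emph{J. Geom. Anal.} \textbf{34} (2024).

\bibitem{Ug} L. Ugarte, Hermitian structures on six-dimensional nilmanifolds, \emph{Transform. Groups} \textbf{12} (2007).

\end{thebibliography}

\end{document}
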